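\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}
\usepackage{xcolor}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Conj}[Lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Question}[Lem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\LLT}{LLT}
\newcommand{\m}{\mathbf{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bp}{\overline{p}}

\title{Flip classes of indifference graphs with independence number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
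The proper colorings of an indifference graph split into flip classes, and the number of ascents is constant on each class. Hwang conjectured that every class has an $e$-positive generating function, which refines the $e$-positivity conjecture of Shareshian and Wachs. We prove Hwang's conjecture for all indifference graphs with independence number at most three. More generally, for every $(3+1)$-free poset without chains of four elements, we give a subtraction-free formula for all noncommutative monomial symmetric functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The identities of Girard and Newton write the power sums as polynomials in the elementary symmetric functions, for instance
\begin{equation}
\label{eq:newton}
p_2=e_1^2-2e_2,\qquad p_3=e_1^3-3e_1e_2+3e_3.
\end{equation}
Attach a variable to each vertex of a graph $G$, and replace $e_k$ by the sum of the products over the independent sets of size $k$. The signs in Equation \eqref{eq:newton} then cancel, and $p_k$ becomes a polynomial with non-negative coefficients \cite{Stan98}. If $G$ has a perfect elimination ordering, the square-free terms of $p_k$ count increasing trees with a marked vertex. This is one way to see why increasing forests describe the power sum expansion of Stanley's chromatic symmetric function \cite{Stan95}. For indifference graphs, Abreu and Nigro \cite{AN} found a $q$-analogue of that expansion.

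The same substitution can be made in a monomial symmetric function $m_\lambda$. The result records the coefficient of $e_\lambda$ in the chromatic symmetric function, and now the signs are much harder to cancel.

Let $\m\colon[n]\to[n]$ be a Hessenberg function, that is, a non-decreasing function with $\m(i)\geq i$. Its \emph{indifference graph} $G=G_\m$ has the edges $\{i,j\}$ with $i<j\leq\m(i)$. Shareshian and Wachs \cite{SW} defined
\[
\csf_q(G)=\sum_{\kappa}q^{\asc(\kappa)}x_\kappa,\qquad x_\kappa=\prod_{i\in[n]}x_{\kappa(i)}.
\]
The sum runs over the proper colorings $\kappa\colon[n]\to\{1,2,\ldots\}$, and $\asc(\kappa)$ counts the edges $\{i,j\}$ with $i<j$ and $\kappa(i)<\kappa(j)$. Hikita \cite{Hikita} proved that $\csf_q(G)$ is $e$-positive at $q=1$, settling the conjecture of Stanley and Stembridge \cite{StanStem}. Shareshian and Wachs conjectured that the $e$-coefficients lie in $\mathbb{N}[q]$, and this was recently proved in \cite{OpenAI}.

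Hwang \cite{Hwang} found that the coefficient of each power of $q$ splits further. Write $a\prec c$ when $c>\m(a)$. Two words in the alphabet $[n]$ are \emph{flip equivalent} if they are connected by the following moves on consecutive letters:
\begin{equation}
\label{eq:moves}
\begin{aligned}
ac&\longleftrightarrow ca &&\text{if } a\prec c,\\
bac&\longleftrightarrow acb &&\text{if } a\prec c \text{ and } b \text{ is incomparable to both } a \text{ and } c.
\end{aligned}
\end{equation}
A proper coloring gives a word by listing the vertices of color $1$, then those of color $2$, and so on. For an equivalence class $\gamma$, let $K_\gamma$ be the sum of $x_\kappa$ over the colorings whose word lies in $\gamma$. Each $K_\gamma$ is symmetric, the number of ascents depends only on $\gamma$, and
\begin{equation}
\label{eq:split}
\csf_q(G)=\sum_\gamma q^{\asc(\gamma)}K_\gamma.
\end{equation}

For example, take $\m=(3,4,4,4)$. The coefficient of $q^2$ in $\csf_q(G)$ is $e_{3,1}+4e_4$. The class of the word $1432$ contributes $e_{3,1}+2e_4$, and two other classes contribute $e_4$ each.

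\begin{Conj}[{\cite[Conjecture 3.10]{Hwang}}]
\label{conj:hwang}
For every indifference graph and every flip class $\gamma$, the symmetric function $K_\gamma$ is $e$-positive.
\end{Conj}

The positivity of the sum in Equation \eqref{eq:split} does not decide the sign of its summands, and Conjecture \ref{conj:hwang} is still open after \cite{Hikita} and \cite{OpenAI} (see \cite[Section 1]{Vailaya}). Its analogue for $\LLT$ polynomials was proved by Alexandersson and Dai \cite{AD}. For $K_\gamma$ itself, non-negativity is known for special coefficients, such as those indexed by hooks and by shapes with two columns \cite{Hwang,BEPS}. Our main result treats all the coefficients when the graph has no four pairwise non-adjacent vertices.

\begin{Thm}
\label{thm:main1}
If $G$ is an indifference graph with independence number at most three, then $K_\gamma$ is $e$-positive for every flip class $\gamma$.
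\end{Thm}

The closest earlier result is due to Cho and Hong \cite{ChoHong}. They proved, for the same graphs, that the sum of all the $K_\gamma$ is $e$-positive. Independence number two was treated for $\csf_q$ in \cite{ChoHuh} and \cite{HP}.

Following Blasiak, Eriksson, Pylyavskyy and Siegl \cite{BEPS}, we work with an arbitrary $(3+1)$-free poset $P$ and allow repeated letters. The moves \eqref{eq:moves} define a monoid. Its monoid ring $\U_P$ contains an element $f(u)$ for every symmetric function $f$ (see Section \ref{sec:flip}).

\begin{Thm}
\label{thm:main2}
Let $P$ be a finite $(3+1)$-free poset with no chain of four elements. For every partition $\lambda$, the element $m_\lambda(u)\in\U_P$ is a sum of monomials with non-negative integer coefficients.
\end{Thm}

The proof gives an explicit subtraction-free formula, stated in Proposition \ref{prop:formula}. We fall short of Conjecture \ref{conj:hwang} in general, since our argument does not reach independence number four.

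The idea is the following. In three variables, each $m_\lambda$ is obtained from a product of two power sums, one in the $x_a$ and one in the $x_ax_b$, by removing a single term. We divide $P$ into three antichains and split both power sums accordingly into three positive series. The term to be removed is then bounded by the products of matching series. The difficulty is to do this in $\U_P$, where the order of the factors matters. The proof is elementary, and it does not use \cite{Hikita} or \cite{OpenAI}.

\section{Preliminaries}

\subsection{Symmetric functions}

Let $\Lambda=\mathbb{Z}[e_1,e_2,\ldots]$ be the ring of symmetric functions, with the notation of \cite{Macdonald}. The quotient of $\Lambda$ by $(e_4,e_5,\ldots)$ is the ring of symmetric polynomials in $x_1,x_2,x_3$. For $j\geq1$ we put $\bp_j=m_{(j,j)}$. For $i,j\geq1$ we put
\[
r_{i,j}=\begin{cases}
p_{i-j}&\text{if } i>j,\\
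3&\text{if } i=j,\\
\bp_{j-i}&\text{if } i<j.
\end{cases}
\]

\begin{Lem}
\label{lem:three}
The following equalities hold modulo $(e_4,e_5,\ldots)$.
\begin{enumerate}
\item If $\lambda$ has more than three parts, then $m_\lambda=0$. Otherwise $m_\lambda=e_3^{\lambda_3}\,m_{(\lambda_1-\lambda_3,\lambda_2-\lambda_3)}$.
\item If $i,j\geq1$, then $m_{(i+j,j)}=\bp_j\,p_i-e_3^{\min(i,j)}r_{i,j}$.
\item With $E(t)=1-te_1+t^2e_2-t^3e_3$ and $I(t)=1-te_2+t^2e_1e_3-t^3e_3^2$, we have
\[
\sum_{i\geq1}p_it^i=-\frac{tE'(t)}{E(t)},\qquad \sum_{j\geq1}\bp_jt^j=-\frac{tI'(t)}{I(t)}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Item (1) is clear. For item (2), expand $\bp_jp_i$ as the sum of the nine products $(x_ax_b)^jx_c^i$ with $a<b$. The six products with $c\in\{a,b\}$ add up to $m_{(i+j,j)}$. The other three add up to $e_3^{\min(i,j)}r_{i,j}$. Item (3) follows from $E(t)=\prod_a(1-tx_a)$ and $I(t)=\prod_{a<b}(1-tx_ax_b)$.
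\end{proof}

\subsection{The ring of flip classes}
\label{sec:flip}

The material in this subsection is from \cite{Hwang} and \cite{BEPS}, which adapt the method of Fomin and Greene \cite{FG}. We include the short proofs.

Let $(P,\prec)$ be a finite \emph{$(3+1)$-free} poset, meaning that no element is incomparable to all three elements of a chain. Incomparable elements are distinct by convention.

\begin{Def}
The ring $\U_P$ has generators $u_a$, for $a\in P$, and relations
\begin{align}
u_au_c&=u_cu_a &&\text{if } a\prec c,\label{eq:comm}\\
u_bu_au_c&=u_au_cu_b &&\text{if } a\prec c \text{ and } b \text{ is incomparable to } a \text{ and } c.\label{eq:flip}
\end{align}
\end{Def}

The monomials of $\U_P$ are the flip classes of words, and they form a basis. We write $f\geq g$ if $f-g$ has non-negative coefficients in this basis. We extend this order to $\U_P[[t]]$ coefficientwise, where $t$ is central. Inequalities can be multiplied on either side by an element $\geq0$. Moreover, if $f\geq0$ has no constant term, then $(1-f)^{-1}\geq1$.

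For a chain $S\subset P$, the product $u_S=\prod_{a\in S}u_a$ does not depend on the order of the factors. Let $e_k(u)$ be the sum of $u_S$ over the chains with $k$ elements.

\begin{Lem}
\label{lem:commute}
The elements $e_k(u)$ commute with each other.
\end{Lem}

\begin{proof}
Given chains $S$ and $T$, form a bipartite graph on their disjoint union. Join $a\in S$ to $b\in T$ when they are equal or incomparable. An element of $S\cap T$ gives an isolated edge. Since $P$ is $(3+1)$-free, every component is a path or an even cycle. Letters in different components commute, so
\[
u_Su_T=\prod_Z u_{S\cap Z}\,u_{T\cap Z},
\]
where $Z$ runs over the components.

Let $y_1,\ldots,y_{2r+1}$ be a component with an odd number of vertices. Put $O=u_{y_1}u_{y_3}\cdots u_{y_{2r+1}}$ and $F=u_{y_2}u_{y_4}\cdots u_{y_{2r}}$. By Equation \eqref{eq:flip}, the letter $u_{y_{2s}}$ commutes with the product $u_{y_{2s-1}}u_{y_{2s+1}}$. By Equation \eqref{eq:comm}, it commutes with the other letters of $O$. Hence $OF=FO$.

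Now exchange the two sides of every component with an odd number of vertices. This is an involution on pairs of chains. It interchanges $|S|$ and $|T|$, and it preserves $u_Su_T$.
\end{proof}

It follows that $e_k\mapsto e_k(u)$ extends to a ring homomorphism $\Lambda\to\U_P$, which we denote by $f\mapsto f(u)$. For a monomial $\gamma$ of $\U_P$, define
\[
K_\gamma=\sum x_1^{|S_1|}x_2^{|S_2|}\cdots,
\]
where the sum runs over the sequences of chains $(S_1,S_2,\ldots)$, almost all empty, such that $u_{S_1}u_{S_2}\cdots=\gamma$.

\begin{Prop}
\label{prop:duality}
The function $K_\gamma$ is symmetric. The coefficient of $e_\lambda$ in $K_\gamma$ equals the coefficient of $\gamma$ in $m_\lambda(u)$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:commute} and the dual Cauchy identity,
\[
\sum_\gamma K_\gamma\,\gamma=\prod_{j\geq1}\Big(\sum_{k\geq0}x_j^ke_k(u)\Big)=\sum_\lambda m_\lambda(x)\,e_\lambda(u)=\sum_\lambda e_\lambda(x)\,m_\lambda(u).\qedhere
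\]
\end{proof}

\subsection{Heaps}

We need one consequence of the inversion formula of Cartier and Foata \cite{CF} (see also \cite{Viennot}). For $V\subset P$, let
\[
E_V=\sum_S(-t)^{|S|}u_S,
\]
where $S$ runs over the chains disjoint from $V$, including the empty one.

\begin{Lem}
\label{lem:heaps}
If $V$ is an antichain, then the series $\Pi=E_VE_\emptyset^{-1}$ satisfies
\[
\Pi\geq0\qquad\text{and}\qquad \Pi\geq1+t\Big(\sum_{v\in V}u_v\Big)\Pi.
\]
\end{Lem}

\begin{proof}
It suffices to work in the monoid defined by Equation \eqref{eq:comm} alone, whose elements are called heaps. For a heap $h$, let $\min(h)$ be the set of first letters of the words representing $h$. This set is a chain. For a chain $S$, we can write $h=u_Sh'$ exactly when $S\subset\min(h)$, and in that case $h'$ is unique.

Let $H=\sum_ht^{|h|}h$. The coefficient of $t^{|h|}h$ in $E_VH$ is $\sum_{S\subset\min(h)\setminus V}(-1)^{|S|}$. It equals $1$ if $\min(h)\subset V$, and $0$ otherwise. Taking $V=\emptyset$ gives $H=E_\emptyset^{-1}$. Hence $\Pi$ is the generating function of the heaps with $\min(h)\subset V$.

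If $h$ is such a heap and $v\in V$, then $\min(u_vh)=\{v\}$, because $V$ is an antichain. So $(v,h)\mapsto u_vh$ is an injection into the set of non-empty heaps counted by $\Pi$.
\end{proof}

\section{Posets with three levels}

Throughout this section $P$ is $(3+1)$-free and has no chain of four elements. Thus $e_k(u)=0$ for $k\geq4$, and the identities of Lemma \ref{lem:three} hold in $\U_P$.

The \emph{level} of $a\in P$ is the largest size of a chain with top element $a$. Let $V_k$ be the set of elements of level $k$, for $k=1,2,3$. Each $V_k$ is an antichain, possibly empty, and the level increases strictly along a chain.

\begin{Def}
For $k=1,2,3$, we set
\[
A_k=\sum_{a\in V_k}u_a,\qquad B_k=\sum_{\substack{a\prec b\\ a,b\notin V_k}}u_au_b,\qquad D=e_3(u).
\]
For $\{i,j,k\}=\{1,2,3\}$, we set
\[
C_k=B_kA_k-D,\qquad C_k'=A_kB_k-D,\qquad \Omega_{ij}=B_iB_j-A_kD.
\]
\end{Def}

Note that $e_1(u)=A_1+A_2+A_3$ and $e_2(u)=B_1+B_2+B_3$.

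\begin{Exa}
Let $P$ be the poset of $\m=(2,3,4,5,5)$, so that $G_\m$ is the path with five vertices. The levels are $\{1,2\}$, $\{3,4\}$ and $\{5\}$. We have
\[
B_1=u_3u_5,\qquad B_2=(u_1+u_2)u_5,\qquad B_3=u_1u_3+u_1u_4+u_2u_4,\qquad D=u_1u_3u_5.
\]
From this we find $C_1=u_3u_5u_2$, $C_3'=u_5(u_1+u_2)u_4$ and $\Omega_{31}=u_2u_4u_3u_5$.
\end{Exa}

The next proposition collects the relations that we need among these elements.

\begin{Prop}
\label{prop:axioms}
The following statements hold.
\begin{enumerate}
\item $B_2=A_1A_3=A_3A_1$.
\item $D$ commutes with every $A_k$ and every $B_k$, and $A_i$ commutes with $B_k$ when $i\neq k$.
\item $C_k\geq0$ and $C_k'\geq0$ for every $k$.
\item $\Omega_{ij}\geq0$ for all $i\neq j$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $a\in V_1$ and $c\in V_3$, and choose a chain $a'\prec b'\prec c$. If $a\neq a'$, then $a$ is incomparable to $a'$. As $P$ is $(3+1)$-free, $a$ is then comparable to $b'$ or to $c$. In all cases $a\prec c$.

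(2) Grade $\U_P$ by $\mathbb{Z}^3$, giving $u_a$ the degree $\varepsilon_k$ when $a\in V_k$. By Lemma \ref{lem:commute},
\[
\sum_k[A_k,D]=\sum_k[B_k,D]=\sum_{i,k}[A_i,B_k]=0.
\]
In each of the first two sums the three terms have different degrees. In the last sum, $[A_i,B_k]$ has degree $(1,1,1)+\varepsilon_i-\varepsilon_k$, and for $i\neq k$ no other term has this degree.

(3) A chain with three elements has one element in $V_k$ and two outside $V_k$. So the terms of $D$ occur among the terms of $B_kA_k$, and also among those of $A_kB_k$.

(4) By items (1) and (2),
\begin{equation}
\label{eq:omega2}
\Omega_{23}=A_1C_3',\qquad \Omega_{21}=A_3C_1',\qquad \Omega_{12}=C_1A_3,\qquad \Omega_{32}=C_3A_1.
\end{equation}
These four elements are $\geq0$ by item (3).

For $\Omega_{31}$, we inject the terms of $A_2D$ into those of $B_3B_1$. Consider a term $u_{b'}u_au_bu_c$, where $b'\in V_2$ and $a\prec b\prec c$.

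If $a\prec b'$, this term equals $(u_au_{b'})(u_bu_c)$. We assign to it the pair of chains $(\{a,b'\},\{b,c\})$.

Otherwise $b'$ is incomparable to $a$ and to $b$, and therefore $b'\prec c$. By Equation \eqref{eq:flip}, the term equals $(u_au_b)(u_{b'}u_c)$. We assign to it the pair $(\{a,b\},\{b',c\})$.

In the first case $a$ lies below the smaller element of the second chain, and in the second case it does not. Hence the assignment is injective, and $\Omega_{31}\geq0$. The same argument, with the roles of $a$ and $c$ exchanged, gives $\Omega_{13}\geq0$.
\end{proof}

We now split the two power sums. From here on $E$ and $I$ denote the images in $\U_P[t]$ of the polynomials of Lemma \ref{lem:three}. In particular $E=E_\emptyset$. For $\{i,j,k\}=\{1,2,3\}$, put
\[
I_k=1-t(B_i+B_j)+t^2A_kD,
\]
and define
\[
\Pi_k=E_{V_k}E^{-1}=\sum_{s\geq0}\Pi_{k,s}t^s,\qquad Q_k=I^{-1}I_k=\sum_{s\geq0}Q_{k,s}t^s.
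\]
Both series have constant term $1$.

\begin{Prop}
\label{prop:split}
For $s\geq1$ we have
\[
p_s(u)=\Pi_{1,s}+\Pi_{2,s}+\Pi_{3,s},\qquad \bp_s(u)=Q_{1,s}+Q_{2,s}+Q_{3,s}.
\]
\end{Prop}

\begin{proof}
A chain $S$ meets exactly $|S|$ levels, so $\sum_k(E_{V_k}-E)=-tE'$. Next,
\begin{equation}
\label{eq:W}
I_k-I=tB_k-t^2(A_i+A_j)D+t^3D^2,
\end{equation}
and summing over $k$ gives $\sum_k(I_k-I)=-tI'$. The coefficients of $E$ and $I$ commute with each other, so the result follows from Lemma \ref{lem:three} item (3).
\end{proof}

Lemma \ref{lem:heaps} says that
\begin{equation}
\label{eq:Pmono}
\Pi_{k,s}\geq0\qquad\text{and}\qquad\Pi_{k,s+1}\geq A_k\Pi_{k,s}\qquad\text{for all } s\geq0.
\end{equation}
The main step is the analogue of this statement for $Q_k$. It uses the series
\[
R_k=(1-tB_k)^{-1},\qquad N_k=A_k+tR_kC_k,\qquad U_{ij}=(1-t^2R_jR_i\Omega_{ij})^{-1}.
\]
By Proposition \ref{prop:axioms}, they satisfy $R_k\geq1$, $N_k\geq A_k$ and $U_{ij}\geq1$.

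\begin{Prop}
\label{prop:return}
We have $Q_k=(1-L_k)^{-1}$, where
\begin{align*}
L_1&=tB_1+t^2U_{32}R_2\,(R_3\Omega_{31}+N_3C_1'),\\
L_2&=t\,U_{31}N_1N_3,\\
L_3&=tB_3+t^2U_{12}R_2\,(R_1\Omega_{13}+N_1C_3').
\end{align*}
In particular,
\begin{equation}
\label{eq:Qmono}
Q_{k,s}\geq0\qquad\text{and}\qquad Q_{k,s+1}\geq Q_{k,s}B_k\qquad\text{for all } s\geq0.
\end{equation}
\end{Prop}

\begin{proof}
Define $L_k=I_k^{-1}(I_k-I)$. Then $I=I_k(1-L_k)$, so $Q_k=(1-L_k)^{-1}$. We compute $L_k$ with the help of two identities.

First, $(1-tB_k)A_k+tC_k=A_k-tD$, and so
\begin{equation}
\label{eq:N}
R_k(A_k-tD)=N_k.
\end{equation}
Second, for either ordering $(i,j)$ of the two indices different from $k$,
\[
I_k=(1-tB_i)(1-tB_j)-t^2\Omega_{ij}=(1-tB_i)(1-tB_j)(1-t^2R_jR_i\Omega_{ij}).
\]
Therefore
\begin{equation}
\label{eq:Iinv}
I_k^{-1}=U_{ij}R_jR_i.
\end{equation}

Let $k=2$. Since $B_2=A_1A_3$, Equation \eqref{eq:W} factors as
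\[
I_2-I=t(A_1-tD)(A_3-tD).
\]
Use Equation \eqref{eq:Iinv} with $(i,j)=(3,1)$. The series $R_3$ commutes with $A_1$ and with $D$, by Proposition \ref{prop:axioms} item (2). Hence
\[
L_2=t\,U_{31}\,R_1(A_1-tD)\,R_3(A_3-tD)=t\,U_{31}N_1N_3.
\]

Let $k=3$. By Equations \eqref{eq:W} and \eqref{eq:omega2},
\begin{align*}
I_3-I-tI_3B_3&=t^2(B_1B_3-A_2D)+t^2(B_2B_3-A_1D)-t^3D(A_3B_3-D)\\
&=t^2\Omega_{13}+t^2(A_1-tD)C_3'.
\end{align*}
Multiply on the left by $I_3^{-1}=U_{12}R_2R_1$ and apply Equation \eqref{eq:N}. This gives the formula for $L_3$. The formula for $L_1$ is obtained by exchanging the indices $1$ and $3$, under which Proposition \ref{prop:axioms} is invariant.

The three formulas show that $L_k\geq tB_k$; for $k=2$ we use $N_1N_3\geq A_1A_3=B_2$. Consequently $Q_k\geq0$ and
\[
Q_k=1+Q_kL_k\geq1+tQ_kB_k.\qedhere
\]
\end{proof}

The factor $B_k$ in Equation \eqref{eq:Qmono} is on the right, and the factor $A_k$ in Equation \eqref{eq:Pmono} is on the left. They therefore meet in the middle of a product $Q_{k,j}\Pi_{k,i}$, where they produce a copy of $D$. To make this precise, define for $s\geq1$
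\[
\Pi^+_{k,s}=\Pi_{k,s}-A_k\Pi_{k,s-1},\qquad Q^+_{k,s}=Q_{k,s}-Q_{k,s-1}B_k,
\]
and define for $i,j\geq1$
\[
T_k(i,j)=Q_{k,j}\Pi^+_{k,i}+Q^+_{k,j}A_k\Pi_{k,i-1}+Q_{k,j-1}C_k\Pi_{k,i-1}.
\]
Every factor on the right-hand side is $\geq0$, so $T_k(i,j)\geq0$.

\begin{Prop}
\label{prop:formula}
For $i,j\geq1$ we have
\begin{equation}
\label{eq:formula}
m_{(i+j,j)}(u)=\sum_{k\neq l}Q_{k,j}\Pi_{l,i}+\sum_{k=1}^3\ \sum_{s=0}^{\min(i,j)-1}D^s\,T_k(i-s,j-s).
\end{equation}
\end{Prop}

\begin{proof}
The coefficients of $Q_k$ are polynomials in the elements $A_l$, $B_l$ and $D$, so they commute with $D$. Expanding the definition of $T_k$, we get
\[
T_k(i,j)=Q_{k,j}\Pi_{k,i}-D\,Q_{k,j-1}\Pi_{k,i-1}.
\]
Let $d=\min(i,j)$. The inner sum in Equation \eqref{eq:formula} telescopes to
\[
Q_{k,j}\Pi_{k,i}-D^d\,Q_{k,j-d}\Pi_{k,i-d}.
\]
At least one of $i-d$ and $j-d$ is zero, and $\Pi_{k,0}=Q_{k,0}=1$. By Proposition \ref{prop:split}, it follows that
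\[
\sum_{k=1}^3Q_{k,j-d}\Pi_{k,i-d}=r_{i,j}(u).
\]
Using Proposition \ref{prop:split} once more, the right-hand side of Equation \eqref{eq:formula} equals $\bp_j(u)p_i(u)-D^dr_{i,j}(u)$. This is $m_{(i+j,j)}(u)$ by Lemma \ref{lem:three} item (2).
\end{proof}

\begin{Rem}
All the ingredients of Equation \eqref{eq:formula} are generating functions of explicit sets.
\begin{enumerate}
\item The element $\Pi_{k,s}$ lists the heaps of size $s$ whose first letter lies in $V_k$. Among these, $\Pi^+_{k,s}$ lists the ones that are not produced by the injection of Lemma \ref{lem:heaps}.
\item The elements $C_k$ and $C_k'$ list the pairs made of an element of $V_k$ and a two-element chain outside $V_k$ that do not form a three-element chain.
\item The elements $\Omega_{13}$ and $\Omega_{31}$ list the pairs missed by the injections of Proposition \ref{prop:axioms}. The other $\Omega_{ij}$ are given by Equation \eqref{eq:omega2}.
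\item The series $Q_k$ and $\sum_sQ^+_{k,s}t^s=Q_k(L_k-tB_k)$ list concatenations of chains and of the pairs in items (2) and (3), as prescribed by Proposition \ref{prop:return}.
\end{enumerate}
\end{Rem}

\section{Relation with the chromatic quasisymmetric function}

We can now deduce the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Since $D\geq0$, Lemma \ref{lem:three} item (1) reduces the statement to partitions $(i+j,j)$ with $i,j\geq0$. There is nothing to prove for the empty partition.

If $j=0$ and $i\geq1$, the element in question is $p_i(u)$. If $i=0$ and $j\geq1$, it is $\bp_j(u)$. Both are $\geq0$ by Proposition \ref{prop:split} and Equations \eqref{eq:Pmono} and \eqref{eq:Qmono}. If $i,j\geq1$, every summand of Equation \eqref{eq:formula} is $\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Write $G=G_\m$, and let $P$ be the set $[n]$ with $a\prec c$ when $c>\m(a)$. The chains of $P$ are the independent sets of $G$, so $P$ has no chain of four elements.

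The poset $P$ is $(3+1)$-free. Indeed, let $a\prec a'\prec a''$ and let $b$ be adjacent to $a$. Then $b\leq\m(a)<a'$, so $\m(b)\leq\m(a')<a''$, and $b$ is not adjacent to $a''$.

Let $\gamma$ be the class of a word in which every letter occurs once. The sequences of chains $(S_1,S_2,\ldots)$ with $u_{S_1}u_{S_2}\cdots=\gamma$ are the sequences of color classes of the proper colorings whose word lies in $\gamma$. So the two definitions of $K_\gamma$ agree. By Proposition \ref{prop:duality}, the $e$-coefficients of $K_\gamma$ are coefficients of the elements $m_\lambda(u)$, and these are non-negative by Theorem \ref{thm:main2}.
\end{proof}

\begin{Rem}
Equation \eqref{eq:formula} also gives a positive formula for the $e$-coefficients of $\csf_q(G)$ when the independence number is at most three. One keeps the words in which each vertex occurs once. Each word is weighted by $q^{\asc}$, where $\asc$ counts the edges $\{i,j\}$ with $i<j$ and $i$ to the left of $j$.

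This weight is constant on flip classes. The first move in Equation \eqref{eq:moves} changes the order of no edge. In the second move we have $a<b<c$, and exactly one of the edges $\{a,b\}$ and $\{b,c\}$ is counted on each side.
\end{Rem}

\begin{Rem}
The functions $K_\gamma$ are multiplicative under ordered disjoint unions of graphs, because letters from different components commute and every flip involves a single component. Hence Theorem \ref{thm:main1} holds whenever each connected component of $G$ has independence number at most three.
\end{Rem}

The restriction to three levels enters through Lemma \ref{lem:three} item (2). There the term to be removed is a multiple of a power of $e_3(u)$, and $e_3(u)$ commutes with all the $A_k$ and $B_k$. With four levels this is no longer true, even for partitions with two parts. The next case of Conjecture \ref{conj:hwang} is therefore the following.

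\begin{Question}
Does $p_a(u)\,p_b(u)\geq p_{a+b}(u)$ hold in $\U_P$ for every $(3+1)$-free poset $P$ and all $a,b\geq1$?
\end{Question}

By Theorem \ref{thm:main2}, the answer is yes when $P$ has no chain of four elements.

\end{document}
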